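# On the least action formulation of systems with non-holonomic constraints

Claude

*Autonomous unpublished manuscript*

Delphenich characterized the motions of a system with linear non-holonomic constraints as the zeroes of a first variation functional that need not come from any action. Here, the motions of any smooth system with $N$ degrees of freedom, with linear or nonlinear constraints and arbitrary forces, are obtained as absolute minima of a true action by adjoining auxiliary coordinates. The least number of coordinates that always suffices is found exactly. It is $\lfloor N/2\rfloor$ for short times, $\lfloor N/2\rfloor+1$ near a motion of arbitrary duration, and $\lfloor (N-1)/2\rfloor$ for short paths of fixed energy in a conservative system with linear constraints. When $N=2$, those paths are geodesics of a Finsler metric on the configuration manifold itself. The rolling disc and the Chaplygin sleigh serve as examples.

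## 1 Introduction

D'Alembert's principle applies to more systems than Hamilton's, but it supplies no quantity to be minimized. Delphenich [**1**] took the 1-form $\phi=F_\mu dx^\mu+\Pi_\mu d\dot x^\mu$ of forces and momenta as fundamental. For a frame field $\mathbf e_1,\dots,\mathbf e_N$ that spans the constraint subspaces of an $m$-dimensional manifold $M$, he obtained equations of motion that amount to:

$$\Big(F_\mu-\frac{d\Pi_\mu}{dt}\Big)e^\mu_i=0,\qquad i=1,\dots,N. \tag{1.1}$$

The variations in his principle are restricted by the constraints, and $\phi$ need not be exact. We ask what it costs to replace it with a principle of least action in which the variations are free.

One line of work seeks a new regular Lagrangian on $M$ whose extremals include the constrained motions. Bloch, Fernandez and Mestdag [**2**] found one for a special class of systems, and Barbero-Liñán, Farré Puiggalí and Martín de Diego [**3**] gave a geometric criterion. Anahory Simoes, Marrero and Martín de Diego [**4**] showed that the paths of fixed energy issuing from one point are geodesics of a metric that depends on that point. Belrhazi and Mestdag [**5**] derived conditions for one Riemannian metric to serve for all paths. Without constraints, it is classical that a single equation is always locally variational, while a pair need not be [**6**]. Kruglikov and Matveev [**7**] proved that failure is generic for path structures in dimension at least three.

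A second line adds variables, following Bateman [**8**] and Galley [**9**]. Rothkopf and Horowitz [**10**] obtain general non-holonomic motions as stationary points of an action with $m+2(m-N)$ added variables. Mañé's least-squares Lagrangian for a vector field [**11**], applied on the space of states, gives minima with $N$ added coordinates. That is the smallest general number that we know of for regular Lagrangians. (Degenerate ones make the problem trivial [**12**].)

We shall prove that the exact numbers are as follows.

| Motions to be described | Auxiliary coordinates | Sufficient | Necessary |
|---|---|---|---|
| Any compact set of initial states in a chart, for a short time | $\lfloor N/2\rfloor$ | always (Theorem 2) | generically (Theorem 4) |
| All motions near a given one, for any finite time | $\lfloor N/2\rfloor+1$ | always (Theorem 1) | for some system, for every $m$ and $N$ (Theorem 5) |
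| Short paths of one energy near a given one, in a conservative system | $\lfloor (N-1)/2\rfloor$ | always (Theorem 3) | generically, if $N<m$ (Theorem 4) |

The factor of one-half arises because one free particle can store two constants of the motion. The main work lies in saving a further coordinate when $N$ is odd, and in showing that no other device does better.

Section 2 fixes the definitions. The actions are constructed in section 3, and the lower bounds are proved in section 4. Section 5 treats two examples, and section 6 discusses the scope of the results.

## 2 Constrained mechanical systems

### 2.1 Equations of motion

All data are smooth, and we work in a chart. A *system with $N$ degrees of freedom*, $1\le N\le m$, is a set of equations:

$$\dot x^i=u^i,\qquad \dot x^\alpha=a^\alpha(t,x,u),\qquad \dot u^i=g^i(t,x,u), \tag{2.1}$$

with $i=1,\dots,N$ and $\alpha=N+1,\dots,m$. Equations (1.1) and their constraints take this form whenever they can be solved for the accelerations. We do not require $a^\alpha$ to be linear in $u$.

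We call $z=(x,u)$ a *state* and write $X$ for the vector field of (2.1) on $(t,z)$-space, so $Xt=1$. The motion with state $z$ at $t=0$ is $x(t;z)$. Its infinitesimal variations are described by:

$$J(t)=\frac{\partial x(t;z)}{\partial z},\qquad V_t=\ker J(t)\subset\mathbf R^{m+N}. \tag{2.2}$$

Since the flow is invertible, $J(t)$ has rank $m$ and $\dim V_t=N$.

A system is *natural* if it comes, by d'Alembert's principle, from a Riemannian metric $G$, a potential $U(x)$, and constraints $a^\alpha=a^\alpha_i(x)u^i$. Such a system conserves energy and is reversible. Near a state with $u^N>0$, one can use $s=x^N$ as the time and eliminate $\dot s$ by fixing the energy $E$. For $N\ge2$, this gives a system (2.1) with $(m-1,N-1)$ in place of $(m,N)$, which we call the *path system*.

### 2.2 Auxiliary coordinates

Let $y\in\mathbf R^k$, $q=(x,y)$, and $v=\dot q$. A Lagrangian $L(t,q,v)$, defined on an open set, is *regular* if $L_{vv}$ is invertible and *convex* if $L_{vv}$ is positive definite. A *lift* of a motion is an extremal of $L$ whose $x$-part is that motion. A lift is *minimizing* if it minimizes $\int L\,dt$ among all piecewise smooth curves with the same endpoints. The competing curves need not obey the constraints.

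For $k=0$, this is the notion of extension used in [**2**, **3**]. As in those works, $L$ has other extremals as well, and the lifts are singled out by their initial data.

### 2.3 Invariant 1-forms

We shall use a version of the Cartan form criterion (cf. [**3**]). Let $X$ be a vector field, and let $t,q$ be functions with independent differentials and $Xt=1$. Put $v=Xq$, and suppose that:

$$\Theta=p\cdot dq-h\,dt,\qquad i_Xd\Theta=0,\qquad \ell=\Theta(X). \tag{2.3}$$

By Cartan's formula, the Lie derivative of $\Theta$ along $X$ is $d\ell$; that is:

$$d\ell=(Xp)\cdot dq+p\cdot dv-(Xh)\,dt. \tag{2.4}$$

Now let $L$ be any Lagrangian such that, when it is evaluated on these functions:

$$L(t,q,v)=\ell,\qquad L_v(t,q,v)=p. \tag{2.5}$$

Then $d\ell=L_q\cdot dq+p\cdot dv+L_t\,dt$, and comparison with (2.4) gives $Xp=L_q$. Hence, *(2.3) and (2.5) imply that $q(t)$ is an extremal of $L$ along every integral curve of $X$.*

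## 3 Action functionals with auxiliary coordinates

### 3.1 Arbitrary time intervals

Let $x(t;z_0)$ exist on $[0,T]$, and put $k=\lfloor N/2\rfloor+1$, so $2k>N$.

There is a linear map $c:\mathbf R^{m+N}\to\mathbf R^{2k}$ that is injective on every $V_t$. Indeed, the triples $(t,\mathbf w,c)$ with $\mathbf w\in V_t$, $|\mathbf w|=1$, and $c\mathbf w=0$ form a manifold whose dimension is $2k-N$ less than that of the space of all $c$. Its projection to that space has measure zero.

The map $(t,z)\mapsto(t,x(t;z),cz)$ is then an immersion at each point of the compact set $[0,T]\times\{z_0\}$ and is injective on it, so it embeds a neighborhood of that set. Therefore, there is a smooth function $f$ with compact support such that:

$$\dot x(t;z)=f(t,x(t;z),cz) \tag{3.1}$$

for $t\in[0,T]$ and $z$ near $z_0$. Write $cz=(Y,W)\in\mathbf R^k\times\mathbf R^k$, lift the motion by $y=Y+tW$, and define:

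$$L=\tfrac12|\dot y|^2+\varepsilon\sqrt{1+|\dot x-f(t,x,y-t\dot y,\dot y)|^2}. \tag{3.2}$$

The function $\sqrt{1+|n|^2}$ has a bounded gradient and a positive definite Hessian $\mathcal H$. Thus, the velocity Hessian of $L$ on a vector $(\zeta_x,\zeta_y)$ is at least:

$$(1-\varepsilon C)|\zeta_y|^2+\varepsilon\,\mathcal H(\zeta_x-f_{\dot y}\zeta_y,\ \zeta_x-f_{\dot y}\zeta_y),$$

where $C$ bounds the second $\dot y$-derivatives of $f(t,x,y-t\dot y,\dot y)$. So $L$ is convex for small $\varepsilon>0$.

The action of any curve is at least $|y(T)-y(0)|^2/2T+\varepsilon T$. Equality holds exactly when $y$ is affine in $t$ and $\dot x=f$. The lifted motion meets both conditions, and they determine it from its endpoints. We have proved:

**Theorem 1.** *For any system (2.1) and any motion on a compact time interval, there is a convex Lagrangian with $\lfloor N/2\rfloor+1$ auxiliary coordinates such that every nearby motion lifts to the unique minimizer between the endpoints of its lift.*

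### 3.2 Short time intervals

Now put $k=\lfloor N/2\rfloor$. We treat two cases together:

1. $K$ is any compact set of states at $t=0$, and $\nu=t$.
2. The system is autonomous, $K$ is one state with $\dot x\ne0$, and $\nu=x^N$. After an affine change of coordinates, we have $x^N=0$ and $u^N\neq0$ at $K$. In this case, every function below is independent of $t$.

In both cases, $X$ is transverse to $\Sigma=\{\nu=0\}$ along $K$. We write the formulas for $N=2k+1$. For even $N$, one omits $S$, $Z$, $D$ and the last component of $v'$ below.

For a point near $K$, let $\tau$ be the time since its motion crossed $\Sigma$. Let $(Y,W,S)\in\mathbf R^k\times\mathbf R^k\times\mathbf R$ and $Z$ be the values of $u$ and $x^N$ at the crossing. These are first integrals, while $X\tau=1$. Put:

$$\tilde y=Y+\tau W,\qquad \tilde x=Z+\tau S,\qquad H=\tfrac12(|W|^2+S^2).$$

The form $\Theta_0=W\cdot d\tilde y+S\,d\tilde x-H\,dt$ then satisfies $i_Xd\Theta_0=-W\cdot dW-S\,dS+dH=0$.

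The function $D=\tilde x-x^N$ vanishes on $\Sigma$, and so does $XD=S-u^N$. Hence, $D=O(\nu^2)$, by which we mean $\nu^2$ times a smooth function. Moreover:

$$\Theta_0=\beta+S\,dx^N-H\,dt+d(SD),\qquad \beta=W\cdot d\tilde y-D\,dS. \tag{3.3}$$

The term in $dS$ would require a further auxiliary coordinate, so we remove it by a canonical transformation.

The functions $(t,x,\tilde y,W,S)$ agree with $(t,x,u)$ on $\Sigma$, so they are coordinates near $K$. Multiply $D$ by a cut-off that equals 1 near $K$, which makes it defined everywhere and compactly supported in $(\tilde y,W,S)$. For fixed $(t,x)$, solve Hamilton's equations with $S$ as the time:

$$\frac{d\tilde y}{dS}=\frac{\partial D}{\partial W},\qquad \frac{dW}{dS}=-\frac{\partial D}{\partial\tilde y},\qquad (\tilde y,W)|_{S=0}=(y,w). \tag{3.4}$$

In the new coordinates $(t,x,y,w,S)$, put $\Phi=\int_0^S\beta(\partial_S)\,dS$.

On a slice of constant $(t,x)$, equations (3.4) say that $i_{\partial_S}d\beta=0$. Since $\beta-d\Phi$ also annihilates $\partial_S$, its restriction to the slice is independent of $S$. It therefore equals its value $w\cdot dy$ at $S=0$. Consequently:

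$$\beta=w\cdot dy+d\Phi+A_\mu dx^\mu+A_0\,dt. \tag{3.5}$$

The functions $D$, $\Phi$, $\tilde y-y$ and $W-w$ are all $O(\nu^2)$, so $A_\mu$ and $A_0$ vanish on $\Sigma$. Dropping the exact terms from (3.3) leaves a form of the type (2.3) near $K$, with $q=(x,y)$:

$$\Theta=w\cdot dy+S\,dx^N+A_\mu dx^\mu-(H-A_0)\,dt. \tag{3.6}$$

Split the velocity into $v'=(\dot y,\dot x^N)$ and the remaining components $v''$, and split $p=(p',p'')$ likewise. On $\Sigma$, one has:

$$y=Y,\qquad v'=(W,S),\qquad \ell=\tfrac12|v'|^2,\qquad p''=0. \tag{3.7}$$

Thus, $(t,q,v')$ are also coordinates near $K$, and the motions satisfy a relation $v''=b(t,q,v')$. Regarding $\ell$ and $p''$ as functions of these coordinates, define:

$$L_*=\ell+p''\cdot(v''-b)+\tfrac\varepsilon2|v''-b|^2. \tag{3.8}$$

The $dv'$-component of (2.4) reads $\ell_{v'}=p'+p''\cdot b_{v'}$, so $L_*$ satisfies (2.5). All motions near $K$ therefore lift to extremals.

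To obtain convexity, write $L_*=\frac12|v'|^2+\frac\varepsilon2|v''|^2+\varepsilon L_1+L_2$, where $L_1=\frac12|b|^2-b\cdot v''$. By (3.7), $L_2$ vanishes identically when $\nu=0$. Let $\chi_1(t,q,v')$ be a cut-off that equals 1 near $K$ and is supported in the coordinate neighborhood. Let $\chi$ be a cut-off on $\mathbf R$ that equals 1 on $[-1,1]$. Set:

$$L=\tfrac12|v'|^2+\tfrac\varepsilon2|v''|^2+\chi_1\,\chi(|v''|/R)\,\big[\varepsilon L_1+\chi(\nu/\delta)L_2\big]. \tag{3.9}$$

The constants are chosen in the order $R,\varepsilon,\delta$. Since $L_1$ is affine in $v''$, the $v''v''$-block of the Hessian of $\chi_1\chi L_1$ is $O(1/R)$. Take $R>|b|$ on the support of $\chi_1$, and so large that this block has norm at most $1/4$. If $C$ bounds the other blocks, then the velocity Hessian of (3.9), without the $L_2$ term, is at least:

$$(1-\varepsilon C-4\varepsilon C^2)|\zeta'|^2+\tfrac\varepsilon2|\zeta''|^2.$$

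This is positive for small $\varepsilon$. The $L_2$ term adds $O(\delta)$, because $\nu$ does not involve the velocities. For small $\delta$, we thus have $L_{vv}\ge c_0>0$ everywhere, while $L=L_*$ near the lift of $K$.

Finally, all second derivatives of $L$ in $(q,v)$ are bounded in norm by some $B$. A variation $\eta$ that vanishes at the ends of an interval of length $\Delta$ satisfies $\|\eta\|\le\Delta\|\dot\eta\|$ in the $L^2$ norm. The second variation along *any* curve is therefore at least:

$$(c_0-2B\Delta-B\Delta^2)\,\|\dot\eta\|^2. \tag{3.10}$$

For small $\Delta$, the action is a strictly convex functional, so every extremal is its unique minimizer.

**Theorem 2.** *For any system (2.1) and any compact set of initial states, there are a time $\Delta>0$ and a convex Lagrangian with $\lfloor N/2\rfloor$ auxiliary coordinates with the following property. On $[-\Delta/2,\Delta/2]$, the action is strictly convex on curves with fixed endpoints, and each of these motions lifts to its unique minimizer. For an autonomous system near a state with $\dot x\neq0$, the Lagrangian can be chosen independent of $t$.*

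### 3.3 Paths of fixed energy

Consider a natural system with $N\ge2$ near a state with $\dot x\neq0$, labeled so that $u^N>0$. Theorem 2, applied to its path system, gives a convex $L(s,q,dq/ds)$ with $\lfloor(N-1)/2\rfloor$ auxiliary coordinates. The function:

$$F=\dot s\,\big[c+L(s,q,\dot q/\dot s)\big] \tag{3.11}$$

has the same extremals, up to parametrization. For a large constant $c$, it is positive near the lifted initial direction $v_0$, and $F^2$ has a positive definite Hessian there.

To extend $F$ to all directions, let $F_0^2$ be the second-order Taylor polynomial of $F^2$ in the velocity at $v_0$. By homogeneity, it is a positive definite quadratic form. Let $\chi_\delta$ be a homogeneous cut-off to a cone of opening $\delta$ about $v_0$. The difference $F^2-F_0^2$ vanishes to third order along the ray, so the Hessian of $\chi_\delta(F^2-F_0^2)$ is $O(\delta)$. Hence, $F_0^2+\chi_\delta(F^2-F_0^2)$ is the square of a Finsler metric for small $\delta$.

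When $N=2$, no auxiliary coordinate is present, and one can treat all directions at once. Suppose $U<E$ at $x=0$. Choose an orthonormal frame field $\mathbf e_\mu$ whose first two members span the constraint planes, and coordinates with $\mathbf e_\mu=\partial_\mu$ at $x=0$.

Parametrize the paths of energy $E$ by arc length, with unit tangent $\mathbf e=\cos\psi\,\mathbf e_1+\sin\psi\,\mathbf e_2$. They are the integral curves of a field $\mathbf e+\kappa(x,\psi)\partial_\psi$, which changes sign under the reversal $\psi\mapsto\psi+\pi$. Along the whole circle $x=0$, this field is transverse to the hypersurface $x^1\cos\psi+x^2\sin\psi=0$.

Let $P$ and $\Psi$ be the values of $x^2\cos\psi-x^1\sin\psi$ and $\psi$ at the nearby crossing of that hypersurface. They are first integrals, and reversal takes $(P,\Psi)$ to $(-P,\Psi+\pi)$. Both the time to the crossing and the rate of change of $x^2\cos\psi-x^1\sin\psi$ are $O(|x|)$, so:

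$$P=x^2\cos\psi-x^1\sin\psi+O(|x|^2),\qquad \Psi=\psi+O(|x|). \tag{3.12}$$

Since $P\,\partial_\psi\Psi$ is odd under reversal, so is the function:

$$\Phi=\tfrac12\int_\psi^{\psi+\pi}P\,\partial_\psi\Psi\,d\psi=-x^1\cos\psi-x^2\sin\psi+O(|x|^2),$$

and $\partial_\psi\Phi=-P\,\partial_\psi\Psi$. Therefore, $\Theta=-P\,d\Psi-d\Phi$ has the form $p_\mu(x,\psi)dx^\mu$, with $p$ odd, and it satisfies (2.3) with $h=0$. At $x=0$, one has $p=(\cos\psi,\sin\psi,0,\dots,0)$ and $\ell=p\cdot\mathbf e=1$.

Write a tangent vector as $\varrho\,\mathbf e+v''$, with $v''$ orthogonal to the constraint plane, and define:

$$F=\sqrt{\varrho^2+|v''|^2}+\chi(|v''|/\varrho)\,\big[\varrho(\ell-1)+p\cdot v''\big]. \tag{3.13}$$

This function is homogeneous, even, and smooth off the zero section. It is the Euclidean norm at $x=0$, so it is a Finsler metric for $x$ near 0.

At the vector $\mathbf e$, it equals $\ell$. Its derivatives there in the directions $\mathbf e$, $\partial_\psi\mathbf e$ and $v''$ are $\ell$, $\partial_\psi\ell$ and $p\cdot v''$. Since (2.4) gives $\partial_\psi\ell=p\cdot\partial_\psi\mathbf e$, condition (2.5) holds.

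**Theorem 3.** *For a natural system with $N\geq2$, the paths of energy $E$ near any state with $\dot x\ne0$ are projections of geodesics of a Finsler metric on an open subset of $M\times\mathbf R^{\lfloor(N-1)/2\rfloor}$. If $N=2$, every point with $U<E$ has a neighborhood in $M$ with a reversible Finsler metric for which all paths of energy $E$, through all points and in all admissible directions, are geodesics.*

For $m=N=2$, the last statement is contained in the theorem of Álvarez Paiva and Berck [**13**]. Here, $m$ is arbitrary, and no symmetry or invariant measure is assumed.

## 4 Lower bounds on the number of auxiliary coordinates

### 4.1 Jacobi fields of a lift

We shall not assume that a lift depends smoothly, or even continuously, on the motion. Let $L$ be regular, and let $I\ni0$ be a compact interval. Let $\mathcal Z$ be a set of initial data $\zeta=(q,v)$ of lifts on $I$, and let $\mathrm{pr}(\zeta)=(x,u)$ be the underlying state. Assume only that $\mathrm{pr}(\mathcal Z)$ is not a null set.

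For $\zeta\in\mathcal Z$, let $T_\zeta$ be the common kernel of the differentials at $\zeta$ of all smooth functions that vanish on $\mathcal Z$ near $\zeta$. Choose a maximal set of such functions with independent differentials. They define a submanifold of dimension $j=\dim T_\zeta$ that contains $\mathcal Z$ near $\zeta$. At every nearby $\zeta'\in\mathcal Z$ with $\dim T_{\zeta'}=j$, its tangent space equals $T_{\zeta'}$.

If $\mathrm{pr}$ were surjective on no $T_\zeta$, then all of these $\zeta'$ would be critical points of $\mathrm{pr}$ on the submanifold. Countably many such neighborhoods suffice for each $j$, so Sard's theorem would make $\mathrm{pr}(\mathcal Z)$ null.

Hence, at some $\zeta$, the map $\mathrm{pr}$ has a linear right inverse $\mathbf R^{m+N}\to T_\zeta$. It assigns to each $\mathbf w\in\mathbf R^{m+N}$, injectively, a Jacobi field $(\delta q,\delta p)$ of $L$, where $p=L_v$. For $t\in I$, the $x$-part of the extremal with data $\zeta'$, minus $x(t;\mathrm{pr}\,\zeta')$, vanishes on $\mathcal Z$. Therefore:

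$$\delta x(t)=J(t)\mathbf w, \tag{4.1}$$

with $J$ taken at $z=\mathrm{pr}(\zeta)$.

Regard the components of $\delta q(t)$ and $\delta p(t)$ as linear forms in $\mathbf w$. Since the Euler-Lagrange flow is symplectic, the 2-form:

$$\omega=\sum_{\mu=1}^m\delta p_{x^\mu}\wedge\delta x^\mu+\sum_{j=1}^k\delta p_{y^j}\wedge\delta y^j \tag{4.2}$$

does not depend on $t$. It is the restriction of a symplectic form in dimension $2(m+k)$ to a subspace of dimension $m+N$. Its kernel thus has dimension at most $2(m+k)-(m+N)$, which gives:

$$\operatorname{rank}\omega\ge2(N-k). \tag{4.3}$$

On the other hand, the second sum in (4.2) has only $k$ terms, so:

$$\omega^{k+1}\wedge\delta x^1(t)\wedge\dots\wedge\delta x^m(t)=0,\qquad t\in I. \tag{4.4}$$

### 4.2 An obstruction for short times

Let $\mathcal W(z)$ be the Wronskian, at $t=0$, of the $\binom{m+N}{m}$ maximal minors of $J(t)$.

Suppose that $k<\lfloor N/2\rfloor$, and that each motion starting near $z_0$ has a lift on some interval about $t=0$. By countability, section 4.1 applies to some $I=[-1/j,1/j]$, with $z$ as close to $z_0$ as we please.

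Since $N\ge2k+2$, (4.3) gives $\omega^{k+1}\neq0$. Multiplying by suitable constant 1-forms produces a non-zero $N$-form $\Omega$. By (4.4), $\Omega\wedge\delta x^1\wedge\dots\wedge\delta x^m=0$ on $I$. This is a non-trivial linear relation with constant coefficients among the maximal minors of $J(t)$. So $\mathcal W(z)=0$, and by continuity $\mathcal W(z_0)=0$. In other words:

$$\mathcal W(z_0)\neq0\quad\Longrightarrow\quad k\ge\lfloor N/2\rfloor. \tag{4.5}$$

The $j$-th derivative of $J$ at $t=0$ is $\partial(X^jx)/\partial z$. Hence, $\mathcal W$ is a polynomial in $u$ and a finite jet of $(a,g)$. For a natural system, it is a rational function of $u$ and a finite jet of $(G,U,a^\alpha_i)$. For the path system, it is likewise rational in those jets, the slopes, and $E$, because only $\dot s^2$ has to be eliminated.

One example with $\mathcal W\ne0$ therefore shows that $\mathcal W\ne0$ *generically* in its class, meaning outside a proper algebraic subset of these finitely many variables. In an analytic example, it suffices to show that the minors are linearly independent functions of time, since their Wronskian is then non-zero at some instant. Any basis of complex solutions of the linearized equations may be used for this.

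### 4.3 Non-vanishing of the obstruction

Put $l=m-N$. For general systems, take the scalar linear equation for $\varphi(t)$ with characteristic roots $2,4,\dots,2^{m+N}$. Let the $x^\alpha$ be the derivatives of $\varphi$ of orders $0,\dots,l-1$, and let the $x^i$ be those of orders $l,l+2,\dots,l+2N-2$. Each minor is an exponential times a generalized Vandermonde determinant, which is non-zero by Descartes' rule of signs. The exponents are distinct, so the minors are independent.

For natural systems, let $l\ge1$, $n=N-1\ge1$, and $d=l+2n$. Use coordinates $(s,\xi^1,\dots,\xi^n,\eta^1,\dots,\eta^l)$. Given distinct real numbers $\kappa_a$ and real numbers $r_j$, define $Q(w)=\prod_a(w-\kappa_a)$ and:

$$\Lambda=\eta^1+\sum_a\xi^a,\qquad \gamma=\Big(\eta^2,\dots,\eta^l,\ \sum_a\frac{\xi^a}{Q'(\kappa_a)}\Big),$$

$$\rho=1+\epsilon(\Lambda+\Lambda^2)+\sum_a\kappa_a(\xi^a)^2+2\sum_{a,j}r_j\xi^a\eta^j,\qquad \epsilon\in\{0,1\}.$$

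Near $\xi=\eta=0$, consider the natural system:

$$G=\rho\,ds^2+|d\xi|^2+|d\eta-\gamma\,ds|^2,\qquad U=\tfrac12\epsilon\Lambda,\qquad \dot\eta=\gamma\dot s. \tag{4.6}$$

The last term of $G$ vanishes to second order on the constraint, so it does not enter d'Alembert's equations. These are:

$$\ddot\xi=\tfrac12\rho_\xi\dot s^2-U_\xi,\qquad \frac d{dt}(\rho\dot s)=\gamma\cdot\big(\tfrac12\rho_\eta\dot s^2-U_\eta\big).$$

One solution is $s=t$, $\xi=\eta=0$. Linearizing about it, with $\sigma=\delta s$ and a constant of integration $e$, gives:

$$\dot\sigma=e-\epsilon\Lambda,\qquad \ddot\xi^a=\kappa_a\xi^a+\sum_jr_j\eta^j+\epsilon e,\qquad \dot\eta=\gamma. \tag{4.7}$$

Take $\epsilon=1$. Let $\lambda_1,\dots,\lambda_d$ be the roots of:

$$\lambda^lQ(\lambda^2)-\sum_{j=1}^lr_j\lambda^{j-1}, \tag{4.8}$$

which we take to be distinct and non-zero. For each root, (4.7) has a solution with $e=0$ that equals $\exp(\lambda t)$ times the column:

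$$\sigma=-\lambda^{-1}-\lambda^{l-1}Q'(\lambda^2),\qquad \xi^a=\frac{\lambda^lQ(\lambda^2)}{\lambda^2-\kappa_a},\qquad \eta^j=\lambda^{j-1}. \tag{4.9}$$

Here, the equation for $\dot\eta^l$ holds by Lagrange interpolation. Two more solutions complete a basis. One has $\sigma=1$, and the other has $\sigma=-(1+r_1)t$ and $\eta^1=1$, with $e=-r_1$. Their other components vanish.

The $m$ entries of (4.9) are linearly independent elements of the span of the $d$ monomials $\lambda^{-1},\dots,\lambda^{d-2}$. By Vandermonde's theorem, the $m\times d$ matrix of their values at the roots has rank $m$.

For a set $\mathcal I$ of $m$, $m-1$, or $m-2$ roots, let $\Delta_{\mathcal I}$ be the minor of that matrix with those columns. In the second case we omit the row $\sigma$, and in the third case the rows $\sigma$ and $\eta^1$. Since the rows are independent, some minor of each size is non-zero. Let $\lambda_{\mathcal I}$ be the sum of the roots in $\mathcal I$. Up to sign, the maximal minors of $J(t)$ are then:

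$$\begin{aligned}&\Delta_{\mathcal I}\exp(\lambda_{\mathcal I}t),&&|\mathcal I|=m,\ m-1,\ m-2,\\ &\big[(1+r_1)\Delta_{\mathcal I}\,t+\text{const}\big]\exp(\lambda_{\mathcal I}t),&&|\mathcal I|=m-1.\end{aligned} \tag{4.10}$$

They are independent if $r_1\ne-1$, all $\Delta_{\mathcal I}\neq0$, and the $\lambda_{\mathcal I}$ are distinct.

To arrange this, first choose $Q$ and $r_2,\dots,r_l$ so that (4.8) has $d-1$ distinct critical values. That is the non-vanishing of a polynomial in the coefficients. It holds for $\lambda^d-\lambda$, which has the form (4.8) if $Q$ may be any monic polynomial of degree $n$. It therefore holds on a dense set of coefficients, and so for some $Q$ with simple real roots.

Now regard the roots as algebraic functions of $r_1$. Their monodromy group is transitive and is generated by transpositions, so it is the full symmetric group. There are two consequences.

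First, the entries (4.9) do not involve $r_1$. If one $\Delta_{\mathcal I}$ vanished identically in $r_1$, then all those of the same size would vanish, which we have excluded.

Second, the sets $\mathcal I$ are non-empty, because $m\ge3$. An identity $\lambda_{\mathcal I}=\lambda_{\mathcal I'}$ with $\mathcal I\ne\mathcal I'$ would thus be a relation $\sum c_j\lambda_j=0$ with some $c_i\neq c_j$. Transposing these two roots and subtracting would give $\lambda_i=\lambda_j$, which is false.

All the requirements therefore hold for all but finitely many real $r_1$.

Finally, take $\epsilon=0$ with the same constants, so that $U=0$. The linearized path system consists of the last two equations in (4.7), with $s$ as the time. Its minors are $\Delta_{\mathcal I}\exp(\lambda_{\mathcal I}s)$ with $|\mathcal I|=m-1$, and these are independent. A Finsler metric becomes a regular Lagrangian when $s$ is used as the time, so (4.5) applies to it as well. We conclude:

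**Theorem 4.** *For a generic system (2.1), and also for a generic natural system with $2\le N<m$, no regular Lagrangian with fewer than $\lfloor N/2\rfloor$ auxiliary coordinates admits lifts of all motions near the given state. This holds for any signature and for arbitrarily short times.*

*For a generic natural system with $2\le N<m$, and for a generic one with $U=0$, the paths of one energy near the given state cannot all be lifted to Finsler geodesics with fewer than $\lfloor(N-1)/2\rfloor$ auxiliary coordinates.*

In particular, an extension by a regular Lagrangian on $M$, as sought in [**2**], generically fails to exist once $N\ge2$. The projective geodesic extensions of [**5**] generically fail to exist once $N\geq3$, even if Finsler metrics are admitted.

### 4.4 An obstruction for long times

For any $1\le N\le m$, put $\theta^\alpha=dx^\alpha-(x^1)^2dx^2$, or $\theta^\alpha=dx^\alpha$ if $N=1$. Consider the natural system with constraints $\theta^\alpha=0$ and:

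$$G=\sum_i(dx^i)^2+\sum_\alpha(\theta^\alpha)^2,\qquad U=\tfrac12(x^1)^2+8\sum_{i=2}^N(x^i)^2. \tag{4.11}$$

The coordinate $x^1$ oscillates with frequency 1, and the other $x^i$ oscillate with frequency 4. The $\dot x^\alpha$ contain only the frequencies 2, 4 and 6. Along every motion, one therefore has:

$$J(t+\pi)=\operatorname{diag}(-1,1,\dots,1)\,J(t),\qquad V_{t+\pi}=V_t. \tag{4.12}$$

Suppose that $2k\le N$, and that an open set of motions has minimizing lifts on $[0,4\pi]$ for a regular $L$. Apply section 4.1 to the initial data of those lifts.

The second variation along the selected lift is non-negative. It is positive on every non-zero variation that vanishes on $[3\pi,4\pi]$. Indeed, a variation on which it is zero must be a smooth Jacobi field, and such a field cannot vanish on an interval.

Fix $t\in[0,\pi]$. For $j=0,1,2$, let $\mathcal V_j\subset V_t$ be the subspace on which $\delta q(t+j\pi)=0$. It has dimension at least $N-k$, and $\omega$ vanishes on it.

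These subspaces meet pairwise in zero. Otherwise, a non-zero Jacobi field would vanish at two of these instants, and extending it by zero would give a variation with vanishing second variation. Hence, $2(N-k)\le N$. This forces $N=2k$, and $V_t$ is the direct sum of any two of the $\mathcal V_j$.

Write a non-zero $\mathbf w_0\in\mathcal V_0$ as $\mathbf w_1+\mathbf w_2$, with $\mathbf w_j\in\mathcal V_j$. Take the Jacobi field of $\mathbf w_0$ on $[t,t+\pi]$, that of $\mathbf w_2$ on $[t+\pi,t+2\pi]$, and zero elsewhere. This is a continuous, non-zero variation. Integrating by parts, and using $\delta q_0=\delta q_2$ at $t+\pi$, one finds its second variation to be:

$$0<(\delta p_0\cdot\delta q_0-\delta p_2\cdot\delta q_2)\big|_{t+\pi}=\omega(\mathbf w_0,\mathbf w_2). \tag{4.13}$$

Thus, $\omega$ pairs $\mathcal V_0$ and $\mathcal V_2$ non-degenerately, so it is non-degenerate on $V_t$.

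The top-degree form $\omega^k\wedge\delta x^1(t)\wedge\dots\wedge\delta x^m(t)$ is therefore non-zero for every $t\in[0,\pi]$. By (4.12), it has opposite signs at $t=0$ and $t=\pi$, which is a contradiction.

**Theorem 5.** *For the system (4.11), no regular Lagrangian with at most $\lfloor N/2\rfloor$ auxiliary coordinates admits minimizing lifts on $[0,4\pi]$ of an open set of motions. The number in Theorem 1 is thus optimal for every $m$ and $N$.*

## 5 Examples: rolling disc and Chaplygin sleigh

For the vertical disc of [**1**], let $\psi^1$ and $\psi^2$ be the rolling and heading angles, and let $R$ be the radius. Allow applied torques and viscous friction, so that $\ddot\psi=B(t)\dot\psi+\tau(t)$ for an arbitrary matrix $B(t)$. Then $\dot\psi=f(t,Y,W)$ is an affine function of the two initial angular velocities. The device of section 3.1 gives:

$$L=\tfrac12\dot y^2+\tfrac12|\dot\psi-f(t,y-t\dot y,\dot y)|^2+\tfrac12(\dot x^1-R\dot\psi^1\cos\psi^2)^2+\tfrac12(\dot x^2-R\dot\psi^1\sin\psi^2)^2. \tag{5.1}$$

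This Lagrangian is convex and has one auxiliary coordinate. Every motion lifts by $y=Y+tW$ to the unique minimizer on every time interval.

For the sleigh, let $(x^1,x^2)$ be the contact point and $\vartheta$ the heading. Let $v_\parallel$ and $v_\perp$ be the velocities along and across the blade. The center of mass lies on the line of the blade at unit distance from the contact point, and $\lambda^2-1$ is the squared radius of gyration. The equations are [**14**]:

$$v_\perp=0,\qquad \dot v_\parallel=\dot\vartheta^2,\qquad \lambda^2\ddot\vartheta=-v_\parallel\dot\vartheta. \tag{5.2}$$

Put $v_\parallel=\varrho\cos\psi$ and $\lambda\dot\vartheta=\varrho\sin\psi$, with $|\psi|<\pi$. Then $\dot\psi=-\varrho\sin\psi/\lambda^2$, so $\Psi=\vartheta+\lambda\psi$ is conserved. Define:

$$\Gamma(\psi)=\lambda^2\int_0^\psi\cot s\,\sin\lambda s\,ds,\qquad \Theta=\cos\Psi\,dx^1+\sin\Psi\,dx^2+\Gamma\,d\vartheta.$$

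One has $d\Theta=d\Psi\wedge(\cos\Psi\,dx^2-\sin\Psi\,dx^1-\Gamma'd\psi)$, and both factors annihilate $X$. The homogeneous Lagrangian:

$$F=v_\parallel\cos\lambda\psi+v_\perp\sin\lambda\psi+\dot\vartheta\,\Gamma(\psi)+\frac{c\,v_\perp^2}{2\varrho} \tag{5.3}$$

satisfies (2.5), because $\dot\vartheta\,\Gamma'=\lambda v_\parallel\sin\lambda\psi$.

Hence, every motion except rest and straight backward travel is an extremal of (5.3) for all time, with no auxiliary coordinate. At $\varrho=1$ and $v_\perp=0$, the velocity Hessian in the directions of $\psi$ and $v_\perp$ is:

$$\begin{bmatrix}\lambda\sin\lambda\psi/\sin\psi&\lambda\cos\lambda\psi\\ \lambda\cos\lambda\psi&c\end{bmatrix}.$$

For large $c$, it is positive definite on any given compact part of $|\psi|<\pi/\lambda$.

## 6 Discussion

The first variation functional of [**1**] can thus be replaced by a minimum principle, at a cost that depends only on the number of degrees of freedom. The number of constraints and the nature of the forces play no role in the count. In particular, a single linear constraint on a conservative system is generically as costly as arbitrary dissipation.

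The results have three limitations. First, they concern motions with one time parameter, whereas [**1**] also allows several parameters.

Second, the Lagrangians are built from the flow, as in the classical solution for a single equation. They need not have a closed form, so the larger action of [**10**] remains the more explicit one for computation.

Third, Theorem 1 is local in the initial state, while Theorem 2 is local in time. For a compact set of initial states over a long time, Theorem 5 and Mañé's Lagrangian place the optimal number between $\lfloor N/2\rfloor+1$ and $N$. These bounds agree for $N\le2$, and we leave the case $N\geq3$ open.
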